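\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,natbib,titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\itshape}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\diag{{\rm diag}}
\def\Bin{{\rm Bin}}
\def\CR{{\rm CR}}
\def\ep{{\varepsilon}}
\def\ii{{\rm i}}
\def\Sih{\widehat{\Sigma}}
\def\Wh{\widehat{W}}

\title{\bf Confidence Regions with Guaranteed Coverage from Binomial Counts in Meta-analysis of Diagnostic Test Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf\large Abstract}\end{center}

In meta-analysis of diagnostic test accuracy (DTA), sensitivity and specificity are summarized by a confidence region under a bivariate random-effects model. The data are binomial counts, and the regions in use depend on a normal approximation within studies, on a large number of studies, or on both. We construct a region that needs neither approximation. Its coverage probability is at least the nominal level for every number of studies, all study sizes and every random-effects distribution that is symmetric on the logit scale. The excess coverage is exponentially small in the study sizes. The key step turns a binomial count, by randomization, into a score that inherits the symmetry of the random effects exactly. Under normal random effects and regularity conditions, the region is asymptotically efficient as soon as the study sizes grow faster than the logarithm of the number of studies. We prove that neither the exponential accuracy nor the logarithmic threshold can be improved in order. A nonrandomized version and closed-form versions with guaranteed coverage are also given.

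\section{Introduction}

A DTA study reports the number of true positives among its diseased subjects and the number of true negatives among the others. To synthesize $n$ studies, the logits of their sensitivities and specificities are treated as correlated random effects, and a confidence region is drawn for the center of their distribution \citep{Reitsma2005}. Two approximations enter the usual calculation. The empirical logits are taken to be normal with known variances, and the estimated between-study covariance matrix is treated as the true one. The first requires large studies and the second requires many studies. Either can make the region too small.

Much effort has gone into removing the second approximation. \cite{Ito2021} expanded the coverage probability of the Wald region and obtained an analytical correction with error $o(n^{-1})$. They named the remaining dependence on $n$ as a limitation. \cite{Sugasawa2021} used Monte Carlo conditioning, \cite{Michael2019} inverted exact tests in the univariate case, and \cite{Noma2020} extended the sign-change test of \cite{Follmann1999} to multivariate meta-analysis. All of these keep the first approximation, or at least the within-study symmetry that it implies. An empirical logit, however, is biased and skewed, and its variance changes with the random effect \citep{Jackson2018}. Even a method that is exact in the normal model can therefore lose coverage on binomial data, and the loss can grow with $n$ \citep{Hanada2025}.

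For this reason it is recommended to model the counts directly \citep{Chu2006}, but much less is known about small-sample inference in that model. \cite{Hanada2025} derived a simplified Bartlett correction for a normal random effect. Its remainder is $O_p(M^{-1/2}+n^{-2})$, where $M$ is the total number of subjects. Within a parametric family one can also maximize a simulated $p$-value over the nuisance parameters, as \cite{Gronsbell2020} did for rare events. The guarantee then depends on that family and on a global optimization. The methods of \cite{Ibragimov2010} and \cite{Canay2017} allow few heterogeneous groups, but for counts they are valid only in the limit of large groups.

In this paper we remove both approximations at once, and the normality of the random effects as well. The only assumption on their distribution is symmetry. The proposed region never under-covers, and it over-covers by at most a multiple of $ne^{-cm}$ when all sample sizes are at least $m$. Under normal random effects and regularity conditions it attains the information bound when $m/\log n\to\infty$. We also prove two converse results. Exactly constant coverage is impossible, and for fixed $n$ an exponentially small error is the best possible. Moreover, no valid region can shrink at the rate $n^{-1/2}$ when $m$ is a small multiple of $\log n$. To our knowledge these are the first results of this kind for the binomial model.

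The main tool is a transformation of a count into an exactly symmetric score. It builds on inverse sampling \citep{Haldane1945} and on the embedding of Bernoulli trials in a Poisson process, which \cite{Huber2017} used to estimate a probability with a known relative error distribution. Inverse sampling for log odds is studied by \cite{Mendo2024}, and multiplying the odds of a coin by a known factor is familiar from the two-coin algorithm \citep{Goncalves2017}. Those schemes may draw as many trials as they need. Here the number of trials is fixed, and it has to suffice whatever the random effect is. Once the scores are built, we apply the sign-change principle as in \cite{Noma2020}.

Section \ref{sec:method} describes the region and gives its finite-sample properties. Section \ref{sec:opt} treats efficiency and the converse results, and Section \ref{sec:disc} discusses limitations. All proofs are in the Supplementary Material.

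\section{Confidence Regions from Binomial Counts}\label{sec:method}

\subsection{Binomial random-effects models}

Let $g(u)=e^u/(1+e^u)$. Study $i$ has true logits $\mu_i=(\mu_{i1},\ldots,\mu_{id})^t$. Given these, the counts are independent with
\begin{equation}\label{model}
x_{ij}\sim\Bin(m_{ij},g(\mu_{ij})),\qquad i=1,\ldots,n,\quad j=1,\ldots,d,
\end{equation}
where the sizes $m_{ij}\geq1$ are fixed. In DTA meta-analysis $d=2$, with $j=1$ for sensitivity and $j=2$ for specificity. We assume the following.
\begin{itemize}
\item[(S)] The vectors $\mu_1,\ldots,\mu_n$ are independent, and $\mu_i-\beta$ has the same distribution as $\beta-\mu_i$.
\end{itemize}
The target is $\beta$. Condition (S) includes the standard model $\mu_i\sim N_d(\beta,\Sigma)$ with any $\Sigma$, singular or not. It also allows heavy tails and a different distribution in each study.

If the $\mu_i$ were observed, changing the signs of the vectors $\mu_i-b$ would give an exact test of $\beta=b$. The counts do not have this symmetry, because the binomial distributions at logits $b_j+\delta$ and $b_j-\delta$ are not mirror images unless $b_j=0$.

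\subsection{Symmetric scores}\label{sec:score}

We treat one count $x\sim\Bin(m,p)$ with $p=g(\mu)$, and drop the subscripts. For a candidate value $b$ put
$$
\delta=\mu-b,\qquad p_0=g(b),\qquad q=\min(p_0,1-p_0).
$$
A \emph{scatter} of the count consists of $x$ uniform points $A_1<A_2<\cdots$ and $m-x$ uniform points $B_1<B_2<\cdots$, drawn independently on $(0,1)$ and sorted. By Lemma \ref{lem:embed}, it can be regarded as the visible part of two infinite sequences
\begin{equation}\label{complete}
A_r=\frac{G_r}{pH},\qquad B_r=\frac{G'_r}{(1-p)H},\qquad r=1,2,\ldots,
\end{equation}
whose other points lie in $[1,\infty)$. Here $(G_r)$ and $(G'_r)$ are the arrival times of two independent unit-rate Poisson processes that are independent of $\mu$, and $H$ is a common random factor. We define scores from the infinite sequences, and call a score \emph{available} when the visible points determine it.

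\medskip\noindent
{\bf Race score.} Arrange the points $p_0A_r$ and $(1-p_0)B_r$ in one increasing list, labeled A and B respectively. Read the labels until one of them has appeared $k$ times. With $N_A$ and $N_B$ the numbers of labels read, put
\begin{equation}\label{race}
R=\log\frac{N_A+1/2}{N_B+1/2}.
\end{equation}
The race score is $z=R$ with $k=\lceil(1-\gamma)mq\rceil$, where $\gamma\in(0,1/2]$ is a tuning constant.

The labels are independent with log odds exactly $\delta$, so replacing $\delta$ by $-\delta$ reverses the sign of $R$ in distribution. All points of the list below $q$ are visible. Whatever $\mu$ is, one of the two labels has at least $mq$ expected appearances there, so the race is very likely to end within the visible part. Zero cells need no special treatment.

At $\delta=0$ the variance of $R$ is about $2/k$. For small $\gamma$ this is up to twice the usual within-study variance. The loss is immaterial when heterogeneity dominates, and the next score removes it asymptotically in the remaining cases.

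\medskip\noindent
{\bf Refined score.} For $m\geq2$, split the subjects at random into groups of sizes $m_1=\lceil\gamma m\rceil$ and $m_2=m-m_1$. This only requires a hypergeometric division $x=x_1+x_2$. From a scatter of the first group, compute $R$ by (\ref{race}) with $k_0=\lceil m_1q/2\rceil$ in place of $k$. From a scatter of the second group, compute
$$
y=\log(B_l/A_k)-\psi(l)+\psi(k)+\eta,
$$
where now $k=\lceil(1-\gamma)m_2p_0\rceil$, $l=\lceil(1-\gamma)m_2(1-p_0)\rceil$ and $\psi$ is the digamma function. The variable $\eta$ is drawn independently, with characteristic function
\begin{equation}\label{eta}
(1+h|\omega|)\exp\{-h|\omega|-\ii\varphi(\omega)\},\qquad h=6\min(k,l)^{-2/3},
\end{equation}
where $\varphi=\varphi_l-\varphi_k$ and $\varphi_k(\omega)=\sum_{r=1}^{k-1}\{\arctan(\omega/r)-\omega/r\}$. The refined score is
$$
z=y-b\quad\text{if }|R|\leq\gamma/4,\qquad z=R\quad\text{otherwise}.
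$$
Lemma \ref{lem:sym} shows that (\ref{eta}) defines a probability distribution. It also shows that $\eta$ makes $y-\mu$ exactly symmetric, while adding a variance of order only $m^{-4/3}$. Thus $\eta$ is an independent symmetrizer in the sense of \cite{Kagan1999}.

\subsection{Confidence region with guaranteed coverage}

For $b\in\mathbb R^d$, compute a score $z_{ij}$ of either kind from each $x_{ij}$ and $b_j$, with independent randomization for different counts. The same random numbers can serve for all $b$. Let $z_i=(z_{i1},\ldots,z_{id})^t$, and let $S_i(b)$ be the diagonal matrix with entries $[m_{ij}g(b_j)\{1-g(b_j)\}]^{-1}$. We use the sign-invariant moment estimator $\Sih=n^{-1}\sum_i\{z_iz_i^t-S_i(b)\}$ of \cite{Noma2020}. Put $\Wh_i=\{\Sih+S_i(b)\}^{-1}$ if all the matrices in braces are positive definite, and $\Wh_i=I_d$ otherwise. The statistic is
\begin{equation}\label{stat}
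T(z)=\max\Bigg\{\Big(\sum_i\Wh_iz_i\Big)^t\Big(\sum_i\Wh_iz_iz_i^t\Wh_i\Big)^{+}\Big(\sum_i\Wh_iz_i\Big),\ \ \max_j\frac{(\sum_iz_{ij})^2}{\sqrt n\sum_iz_{ij}^2}\Bigg\},
\end{equation}
where $+$ denotes the Moore--Penrose inverse. The second term only serves to exclude values of $b$ far from $\beta$.

For $\ep\in\{-1,1\}^n$ write $\ep z=(\ep_1z_1,\ldots,\ep_nz_n)$. With an independent uniform variable $U$ to break ties, the $p$-value is
$$
\Pi(z)=2^{-n}\big[\#\{\ep:T(\ep z)>T(z)\}+U\,\#\{\ep:T(\ep z)=T(z)\}\big].
$$
The weights and denominators in (\ref{stat}) do not depend on $\ep$, and no likelihood has to be integrated or maximized.

Put $\overline\Pi(b)=\Pi(z)$ when all scores are available. Otherwise let $\overline\Pi(b)$ be any observable upper bound for $\Pi(z)$. For race scores one can take the maximum over the finitely many ways of finishing the unfinished races, and the value $1$ is always allowed. The proposed region is
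\begin{equation}\label{region}
\CR_\alpha=\{b:\overline\Pi(b)>\alpha\},\qquad 0<\alpha<1.
\end{equation}

\begin{thm}\label{thm:cov}
Suppose that (\ref{model}) and {\rm(S)} hold, and let $q_j=\min\{g(\beta_j),1-g(\beta_j)\}$. For every $n$ and all study sizes,
$$
1-\alpha\ \leq\ P(\beta\in\CR_\alpha)\ \leq\ 1-\alpha+\sum_{i=1}^n\sum_{j=1}^d r_{ij}.
$$
For race scores, $r_{ij}=P\{\Bin(m_{ij},q_j)<(1-\gamma)m_{ij}q_j\}\leq\exp(-\gamma^2m_{ij}q_j/2)$. For refined scores, which require $m_{ij}\geq2$, $r_{ij}=7\exp(-\gamma^3m_{ij}q_j/3200)$.
\end{thm}

Neither bound involves the spread or shape of the random-effects distribution. For example, a race score with $m_{ij}=100$, $g(\beta_j)=0.8$ and $\gamma=1/2$ has $r_{ij}\approx0.002$.

The randomization can be averaged out. For $0<\lambda<1$ define
\begin{equation}\label{nonrand}
\CR^{\lambda}_\alpha=\big\{b:P\{\overline\Pi(b)\leq(1-\lambda)\alpha\mid\text{counts}\}<1-\lambda\big\}.
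\end{equation}
This region is a function of the counts alone. At $b=\beta$ the conditional probability in (\ref{nonrand}) has mean at most $(1-\lambda)\alpha$ by Theorem \ref{thm:cov}. Markov's inequality then gives $P(\beta\in\CR^\lambda_\alpha)\geq1-\alpha$.

\subsection{Closed-form regions}

The representation (\ref{complete}) also gives regions that need no test inversion. Fix integers $k_{ij}\geq1$ in advance, and let $y_{ij}=\log(B_{k_{ij}}/A_{k_{ij}})$ for a scatter of $x_{ij}$. Put $\bar y=n^{-1}\sum_iy_i$ and $C_y=n^{-1}\sum_i(y_i-\bar y)(y_i-\bar y)^t$. These are available if $\min(x_{ij},m_{ij}-x_{ij})\geq k_{ij}$ for all $i$ and $j$. Otherwise the regions below are taken to be the whole parameter space.

\begin{thm}\label{thm:closed}
Suppose that (\ref{model}) holds with independent $\mu_i$.

{\rm(a)} Let $n\geq2$, $\alpha\leq0.083$ and $a\neq0$. Suppose that each $a^t(\mu_i-\beta)$ is centered normal or a scale mixture of centered normal variables. Then the interval
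$$
a^t\bar y\pm t_{n-1}(\alpha/2)\{a^tC_ya/(n-1)\}^{1/2}
$$
covers $a^t\beta$ with probability at least $1-\alpha$, where $t_{n-1}(\alpha/2)$ is the upper $\alpha/2$ point of Student's distribution.

{\rm(b)} Suppose that {\rm(S)} holds. Let $u$ be the upper $9\alpha/(2e^3)$ point of $\chi^2_d$, and let $n>\max(u,d)$. Then the ellipsoid $\{b:(\bar y-b)^tC_y^{-1}(\bar y-b)\leq u/(n-u)\}$ covers $\beta$ with probability at least $1-\alpha$.
\end{thm}

Part (a) applies to sensitivity, specificity and the diagnostic odds ratio. It is most useful for $n\leq5$, where there are too few sign changes for a $95\%$ region to be reliably bounded.

\section{Efficiency and Optimality}\label{sec:opt}

\subsection{Efficiency under normal random effects}

We now let $n\to\infty$ and allow $\beta$, $\Sigma$ and the sizes to depend on $n$. The compact set $K\subset\mathbb R^d$ and the positive constants $c_0$ and $C_0$ are fixed. Let $q_K$ be the smallest value of $\min\{g(b_j),1-g(b_j)\}$ over $b\in K$ and $j$.
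\begin{itemize}
\item[(C1)] $\mu_i\sim N_d(\beta,\Sigma)$ independently, with $\beta\in K$ and $c_0\,\diag(\Sigma)\preceq\Sigma\preceq C_0I_d$.
\item[(C2)] $m\leq m_{ij}\leq C_0m$ for all $i$ and $j$.
\item[(C3)] Either (a) race scores are used with fixed $\gamma$, $\gamma^2q_Km\geq3\log n$ and $m\min_j\Sigma_{jj}\to\infty$; or (b) refined scores are used with $\gamma\to0$ and $\gamma^3m/\log n\to\infty$.
\end{itemize}
Condition (C1) keeps the correlation matrix away from singularity. The between-study variances may be zero, or comparable with the within-study variances, or much larger. A sequence $\gamma$ as in (C3)(b) exists whenever $m/\log n\to\infty$.

The benchmark is the Wald ellipsoid that one would use if the within-study errors were exactly normal and all variances were known. Its covariance matrix is
$$
V=\Big[\sum_{i=1}^n\{\Sigma+S_i(\beta)\}^{-1}\Big]^{-1}.
$$
It covers a point $b$ with probability $O_\alpha(b)=P\{|Z+V^{-1/2}(\beta-b)|^2\leq\chi_d^2(\alpha)\}$, where $Z\sim N_d(0,I_d)$ and $\chi_d^2(\alpha)$ is the upper $\alpha$ point.

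\begin{thm}\label{thm:eff}
Under (\ref{model}) and {\rm(C1)--(C3)},
$$
\sup_{b\in K}\big|P(b\in\CR_\alpha)-O_\alpha(b)\big|\to0.
$$
For each fixed $\lambda$, the same holds for $\CR_\alpha^\lambda$ with $O_{(1-\lambda)\alpha}$ in place of $O_\alpha$. Moreover, the Fisher information about $\beta$ in the counts is at most $\{1+o(1)\}V^{-1}$, even when $\Sigma$ is known.
\end{thm}

Hence the guarantee of Theorem \ref{thm:cov} costs nothing to first order, compared with efficient inference in the binomial-normal model.

\subsection{Limits of any confidence region}

Theorem \ref{thm:cov} leaves an exponentially small error, and Theorem \ref{thm:eff} needs sizes of order at least $\log n$. Both restrictions are inherent in the problem. The next theorem applies to all confidence regions based on the counts, randomized or not.

\begin{thm}\label{thm:low}
{\rm(a)} Let all coordinates of $b$ be nonzero, and let $M=\sum_{i,j}m_{ij}$. Suppose that a region $\mathcal C$ satisfies $|P(b\in\mathcal C)-(1-\alpha)|\leq\epsilon$ whenever {\rm(S)} holds with $\beta=b$. Then
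$$
|P(b\in\mathcal C)-(1-\alpha)|\leq\epsilon\,e^{CM}
$$
under every distribution of $(\mu_1,\ldots,\mu_n)$, where $C$ depends only on $b$.

{\rm(b)} Suppose that $\mathcal C$ has coverage at least $1-\alpha$ whenever {\rm(S)} holds. Let $\mu_i\sim N_d(\beta,\Sigma)$ independently, with $\Sigma$ diagonal, $\Sigma_{11}>0$ and $\beta_1\neq0$, and let $m_{i1}\leq m$ for all $i$. There is a constant $C$, depending only on $\beta_1$ and $\Sigma_{11}$, such that for every $n$,
$$
P\{\beta+(s,0,\ldots,0)^t\in\mathcal C\}\geq1-\alpha\qquad\text{whenever }|s|\leq e^{-Cm}.
$$
\end{thm}

Taking $\epsilon=0$ in (a) shows that a region with exactly nominal coverage at $b$ has no power to exclude $b$. For fixed $n$ and comparable sizes, a region whose power stays away from $\alpha$ must have a coverage error of at least $e^{-C'm}$. This matches Theorem \ref{thm:cov} up to the constant in the exponent.

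By (b), if $m\leq(4C)^{-1}\log n$, every valid region covers a false value at distance $n^{-1/4}$ with probability at least $1-\alpha$. For fixed positive definite $\Sigma$, Theorem \ref{thm:eff} under (C3)(a) gives full efficiency once $m$ exceeds another constant multiple of $\log n$. The threshold is therefore of exact order $\log n$.

\section{Discussion}\label{sec:disc}

We have shown that a confidence region for summary sensitivity and specificity can be built from the counts with guaranteed coverage, however few or small the studies are. It is efficient once the study sizes exceed the order $\log n$, and no valid region can lower this order. The same results apply to other meta-analyses of proportions. For two-arm trials, Theorem \ref{thm:closed}(a) with $a=(1,-1)^t$ gives an interval for the mean log odds ratio with no assumption on the distribution of the baseline risks.

There are several limitations. The results are theoretical, and we have not compared the areas of the regions by simulation. The region (\ref{region}) is obtained by test inversion and need not be convex. It can be quite conservative when $m_{ij}q_j$ is small. The closed-form regions are informative only when no cell is below its $k_{ij}$, and we do not claim that they are efficient. The refined score shows what is attainable, but its constants are large, so the race score is the natural choice at ordinary study sizes. Finally, condition (S) is a real assumption. It can fail under publication bias, or when accuracy is related to study size.

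\begin{thebibliography}{99}\small
\bibitem[Bakirov and Sz\'ekely(2006)]{Bakirov2006} Bakirov, N.~K. and Sz\'ekely, G.~J. (2006). Student's $t$-test for Gaussian scale mixtures. {\it J. Math. Sci.} 139, 6497--6505.
\bibitem[Canay et~al.(2017)]{Canay2017} Canay, I.~A., Romano, J.~P. and Shaikh, A.~M. (2017). Randomization tests under an approximate symmetry assumption. {\it Econometrica} 85, 1013--1030.
\bibitem[Chu and Cole(2006)]{Chu2006} Chu, H. and Cole, S.~R. (2006). Bivariate meta-analysis of sensitivity and specificity with sparse data: a generalized linear mixed model approach. {\it J. Clin. Epidemiol.} 59, 1331--1332.
\bibitem[Follmann and Proschan(1999)]{Follmann1999} Follmann, D.~A. and Proschan, M.~A. (1999). Valid inference in random effects meta-analysis. {\it Biometrics} 55, 732--737.
\bibitem[Gon\c{c}alves et~al.(2017)]{Goncalves2017} Gon\c{c}alves, F.~B., {\L}atuszy\'nski, K. and Roberts, G.~O. (2017). Barker's algorithm for Bayesian inference with intractable likelihoods. {\it Braz. J. Probab. Stat.} 31, 732--745.
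\bibitem[Gronsbell et~al.(2020)]{Gronsbell2020} Gronsbell, J., Hong, C., Nie, L., Lu, Y. and Tian, L. (2020). Exact inference for the random-effect model for meta-analyses with rare events. {\it Stat. Med.} 39, 252--264.
\bibitem[Haldane(1945)]{Haldane1945} Haldane, J.~B.~S. (1945). On a method of estimating frequencies. {\it Biometrika} 33, 222--225.
\bibitem[Hanada and Sugimoto(2025)]{Hanada2025} Hanada, K. and Sugimoto, T. (2025). Random-effects meta-analysis via generalized linear mixed models: a Bartlett-corrected approach for few studies. arXiv:2508.08758.
\bibitem[Huber(2017)]{Huber2017} Huber, M. (2017). A Bernoulli mean estimate with known relative error distribution. {\it Random Structures Algorithms} 50, 173--182.
\bibitem[Ibragimov and M\"uller(2010)]{Ibragimov2010} Ibragimov, R. and M\"uller, U.~K. (2010). $t$-statistic based correlation and heterogeneity robust inference. {\it J. Bus. Econom. Statist.} 28, 453--468.
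\bibitem[Ito and Sugasawa(2021)]{Ito2021} Ito, T. and Sugasawa, S. (2021). Improved confidence regions in meta-analysis of diagnostic test accuracy. {\it Comput. Statist. Data Anal.} 153. arXiv:1906.08428.
\bibitem[Jackson and White(2018)]{Jackson2018} Jackson, D. and White, I.~R. (2018). When should meta-analysis avoid making hidden normality assumptions? {\it Biom. J.} 60, 1040--1058.
\bibitem[Kagan et~al.(1999)]{Kagan1999} Kagan, A., Mallows, C.~L., Shepp, L.~A., Vanderbei, R.~J. and Vardi, Y. (1999). Symmetrization of binary random variables. {\it Bernoulli} 5, 1013--1020.
\bibitem[Mendo(2024)]{Mendo2024} Mendo, L. (2024). Estimating odds and log odds with guaranteed accuracy. arXiv:2404.17705.
\bibitem[Michael et~al.(2019)]{Michael2019} Michael, H., Thornton, S., Xie, M. and Tian, L. (2019). Exact inference on the random-effects model for meta-analyses with few studies. {\it Biometrics} 75, 485--493.
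\bibitem[Noma et~al.(2020)]{Noma2020} Noma, H., Nagashima, K. and Furukawa, T.~A. (2020). Permutation inference methods for multivariate meta-analysis. {\it Biometrics} 76, 337--347.
\bibitem[Pinelis(1994)]{Pinelis1994} Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. {\it Ann. Statist.} 22, 357--368.
\bibitem[Reitsma et~al.(2005)]{Reitsma2005} Reitsma, J.~B., Glas, A.~S., Rutjes, A.~W.~S., Scholten, R.~J.~P.~M., Bossuyt, P.~M. and Zwinderman, A.~H. (2005). Bivariate analysis of sensitivity and specificity produces informative summary measures in diagnostic reviews. {\it J. Clin. Epidemiol.} 58, 982--990.
\bibitem[Sugasawa and Noma(2021)]{Sugasawa2021} Sugasawa, S. and Noma, H. (2021). A unified method for improved inference in random effects meta-analysis. {\it Biostatistics} 22, 114--130.
\end{thebibliography}

\newpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
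\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelem}{S\arabic{lem}}

We prove Theorems \ref{thm:cov}--\ref{thm:low}. The letter $C$ denotes constants that may change from line to line.

\section{Key lemmas}

The first three lemmas concern a single count and use the notation of Section \ref{sec:score}.

\begin{lem}\label{lem:embed}
Define $A_r$ and $B_r$ by (\ref{complete}), where $H$ is the $(m+1)$th smallest of the points $G_r/p$ and $G'_r/(1-p)$. Let $x=\#\{r:A_r<1\}$. Given $\mu$, we have $x\sim\Bin(m,p)$. Given $(\mu,x)$, the points in $(0,1)$ are distributed as a scatter of $x$.
\end{lem}

\begin{proof}
Given $\mu$, the points $G_r/p$ and $G'_r/(1-p)$ together form a unit-rate Poisson process. Its points carry independent marks, equal to A with probability $p$. The first $m$ arrival times, divided by the next one, are distributed as uniform order statistics and are independent of the marks.
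\end{proof}

We may therefore suppose that every count and its scatter are generated in this way, from independent Poisson processes. For the refined score, $x_1$ and $x_2$ are independent binomial counts given $\mu$, and each group has its own processes.

\begin{lem}\label{lem:race}
Fix $\mu$ and an integer $k\geq1$, and define $R$ by (\ref{race}).

{\rm(i)} The law of $R$ depends only on $(k,\delta)$, and its law at $-\delta$ is that of $-R$ at $\delta$.

{\rm(ii)} $R$ is unavailable with probability at most $P\{\Bin(m,q)<k\}$.

{\rm(iii)} $P\{|g(R)-g(\delta)|\geq u\}\leq6e^{-ku^2}$ for $u>0$, and $\E(R-\delta)^2\leq Ce^{5|\delta|}/k$ with an absolute constant $C$.
\end{lem}

\begin{proof}
After multiplication by $H$, the two kinds of points form independent Poisson processes with rates $p/p_0$ and $(1-p)/(1-p_0)$. The ratio of these rates is $e^\delta$. The labels are therefore independent and equal to A with probability $g(\delta)$. The stopping rule treats the two labels alike, which proves (i).

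An invisible point of the list is at least $q$. Hence $R$ is available if either label appears $k$ times below $q$. The numbers of such appearances have the laws $\Bin(m,qp/p_0)$ and $\Bin(m,q(1-p)/(1-p_0))$. One of the two success probabilities is at least $q$, which proves (ii).

Let $n_s$ be the number of labels A among the first $s$, and let $J=\max_{s\leq2k}|n_s-sg(\delta)|$. Hoeffding's maximal inequality gives $P(J\geq v)\leq2e^{-v^2/k}$. The race ends at some $s\in[k,2k)$, and then $g(R)=(n_s+1/2)/(s+1)$. Thus $|g(R)-g(\delta)|\leq(J+1/2)/k$. For $1/(2k)\leq u\leq1$ we have $(ku-1/2)^2/k\geq ku^2-1$, and the tail bound follows since $2e<6$. For other $u$ it is trivial.

On the event $|g(R)-g(\delta)|\leq e^{-|\delta|}/4$, the mean value theorem gives $|R-\delta|\leq8e^{|\delta|}|g(R)-g(\delta)|$. This event contributes at most $Ce^{2|\delta|}/k$ to the second moment. Its complement has probability at most $6\exp(-ke^{-2|\delta|}/16)\leq Ce^{4|\delta|}/k^2$. Since always $(R-\delta)^2\leq\{\log(2k+1)+|\delta|\}^2\leq Cke^{|\delta|}$, (iii) follows.
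\end{proof}

For the refined score, (\ref{complete}) gives
$$
y=\mu+\zeta,\qquad\zeta=\xi+\eta,\qquad\xi=\log(G'_l/G_k)-\psi(l)+\psi(k).
$$
The variable $\zeta$ is independent of $(\mu,R)$.

\begin{lem}\label{lem:sym}
For all integers $k,l\geq1$, (\ref{eta}) is the characteristic function of a variable $\eta$ with $\E\eta^2\leq3h^2/2$. The variable $\zeta$ is symmetric about zero.
\end{lem}

\begin{proof}
Let $\kappa=\min(k,l)$ and $\phi(\omega)=\varphi(\omega/h)$. The third and fourth derivatives of $\arctan$ are bounded by $2$ and $6$. Hence
$$
|\varphi'''|\leq2\sum_{r\geq\kappa}r^{-3}\leq3\kappa^{-2},\qquad|\varphi''''|\leq6\sum_{r\geq\kappa}r^{-4}\leq8\kappa^{-3}.
$$
By the choice of $h$, both $|\phi'''|$ and $|\phi''''|$ are at most $a=1/50$. Also $\phi(0)=\phi'(0)=\phi''(0)=0$. For $L=e^{-\ii\phi}-1$ and $\omega>0$ it follows that
\begin{align*}
|L'|&\leq a\omega^2/2,& |L'''|&\leq a+3a^2\omega^3/2+a^3\omega^6/8,\\
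|L''|&\leq a\omega+a^2\omega^4/4,& |L''''|&\leq a+5a^2\omega^2+3a^3\omega^5/2+a^4\omega^8/16.
\end{align*}

The proposed characteristic function of $\eta/h$ is $(1+|\omega|)e^{-|\omega|}+F(\omega)$, where $F(\omega)=(1+|\omega|)e^{-|\omega|}L(\omega)$. The first term is the characteristic function of the density $f_0(u)=2/\{\pi(1+u^2)^2\}$, which has variance one. Since $L(0)=0$, the function $F$ has three continuous derivatives and $F'''$ is absolutely continuous. With $D=d/d\omega$, direct differentiation gives, for $\omega>0$,
$$
(1-D^2)^2F=e^{-\omega}\{8L'+(4\omega-8)L''-4\omega L'''+(1+\omega)L''''\}.
$$
Inserting the bounds above, and using $F(-\omega)=\overline{F(\omega)}$, we obtain
$$
\int_{\mathbb R}|(1-D^2)^2F|\,d\omega\leq2(30a+352a^2+3780a^3+25200a^4)<2.
$$
The inverse Fourier transform $f_1$ of $F$ is therefore real and satisfies $(1+u^2)^2|f_1(u)|\leq1/\pi$, that is, $|f_1|\leq f_0/2$. Its integral is $F(0)=0$. Thus $f_0+f_1$ is a density bounded by $3f_0/2$, which proves the first claim.

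The characteristic function of $\xi$ is
$$
\frac{\Gamma(l+\ii\omega)\Gamma(k-\ii\omega)}{\Gamma(l)\Gamma(k)}\,e^{-\ii\omega\{\psi(l)-\psi(k)\}}.
$$
By the recurrences for $\Gamma$ and $\psi$, it is a positive multiple of $e^{\ii\varphi(\omega)}$. Its product with (\ref{eta}) is real, so $\zeta$ is symmetric.
\end{proof}

The last lemma quantifies the linear independence of the binomial probabilities at $b+\delta$ and at $b-\delta$.

\begin{lem}\label{lem:coef}
Let $b\neq0$, $m\geq1$ and $F(\delta)=c_0+\sum_{r=1}^m\{c_rg(b+\delta)^r+c'_rg(b-\delta)^r\}$. Then every coefficient is at most $e^{Cm}\int_0^1|F(\delta)|\,d\delta$ in absolute value. The constant $C$ depends only on $b$ and is locally bounded on $b\neq0$.
\end{lem}

\begin{proof}
Write $\|F\|$ for the integral, $w=e^\delta$ and $a=e^{-b}\neq1$. Then $g(b+\delta)=w/(w+a)$ and $g(b-\delta)=1/(1+aw)$. Hence $F=Q(w)/\{(w+a)(1+aw)\}^m$, where $Q$ is a polynomial of degree at most $2m$ with $\int_1^e|Q|\,dw\leq e^{Cm}\|F\|$. Expanding $Q$ in the Legendre polynomials of $[1,e]$ shows that $|Q|\leq e^{Cm}\|F\|$ on any fixed complex disc.

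Regard $F$ as a function of $u=w/(w+a)$, so that $u=\infty$ corresponds to $w=-a$. Since $-a\neq-1/a$, the terms with coefficients $c'_r$ are holomorphic at $u=\infty$. For a fixed large $\rho\geq1$ and $r\geq1$ we thus have
$$
c_r=\frac1{2\pi\ii}\oint_{|u|=\rho}Fu^{-r-1}\,du.
$$
In the $w$-plane this contour is a fixed circle that avoids both poles, and $|F|\leq e^{Cm}\|F\|$ on it. This bounds $c_r$. The variable $u=1/(1+aw)$ bounds $c'_r$ in the same way. Finally, $|c_0|\leq\|F\|+\sum_{r\geq1}(|c_r|+|c'_r|)$.
\end{proof}

\section{Proof of Theorem \ref{thm:cov}}

By Lemmas \ref{lem:race}(i) and \ref{lem:sym}, replacing $\delta$ by $-\delta$ changes the law of $(R,\delta+\zeta)$ into that of $(-R,-\delta-\zeta)$. Both scores are odd functions of this pair. The coordinates of $z_i$ are independent given $\mu_i$. So the conditional law of $z_i$ at $-(\mu_i-b)$ is that of $-z_i$ at $\mu_i-b$.

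Take $b=\beta$. By (S), the vectors $z_i$ are independent and symmetric. This concerns the scores defined from the infinite sequences, whether or not they are available. Given the orbit $\{\ep z\}$, the array $z$ is uniform on it, so $\Pi(z)$ is uniform on $(0,1)$. We have $\overline\Pi(\beta)\geq\Pi(z)$, with equality when all scores are available. This proves the lower bound. For the upper bound it remains to show that each score is unavailable with probability at most $r_{ij}$.

For the race score this is Lemma \ref{lem:race}(ii), followed by Chernoff's bound. For the refined score, condition on $\mu$. The race in the first group is unavailable with probability at most $e^{-m_1q/8}\leq e^{-\gamma mq/8}$. Otherwise the score can be unavailable only if $|R|\leq\gamma/4$ and either $x_2<k$ or $m_2-x_2<l$. We bound this event in two cases.

If $|\delta|>\gamma/2$, then $|R|\leq\gamma/4$ implies $|g(R)-g(\delta)|\geq\gamma/40$. By Lemma \ref{lem:race}(iii) and $k_0\geq\gamma mq/2$, its probability is at most $6\exp(-\gamma^3mq/3200)$.

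If $|\delta|\leq\gamma/2$, then $p\geq(1-\gamma/2)p_0$ and $1-p\geq(1-\gamma/2)(1-p_0)$. Chernoff's bound and $m_2\geq m/3$ give $P(x_2<k\text{ or }m_2-x_2<l)\leq2\exp(-\gamma^2mq/24)$.

In both cases the total is at most $7\exp(-\gamma^3mq/3200)$. \qed

\section{Proof of Theorem \ref{thm:closed}}

By (\ref{complete}), $y_{ij}=\mu_{ij}+\xi_{ij}$, where $\xi_{ij}=\log(G'_k/G_k)$ with $k=k_{ij}$. These errors are independent of each other and of the $\mu_i$. Their characteristic function is
$$
\frac{|\Gamma(k+\ii\omega)|^2}{\Gamma(k)^2}=\prod_{r\geq k}\Big(1+\frac{\omega^2}{r^2}\Big)^{-1}=\E\exp\Big(-\omega^2\sum_{r\geq k}\frac{E_r}{r^2}\Big),
$$
where the $E_r$ are independent standard exponential variables. So $\xi_{ij}$ is a scale mixture of centered normal variables. The reported regions always contain those computed from the infinite sequences, and it suffices to treat the latter.

For (a), the variables $a^t(y_i-\beta)$ are independent and centered normal given their mixing scales. \cite{Bakirov2006} proved that the two-sided $t$-test of level $\alpha\leq0.083$ is conservative for $n\geq2$ independent centered normal variables with arbitrary variances; see also Theorem 1 of \cite{Ibragimov2010}. Averaging over the scales proves (a).

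For (b), the vectors $y_i-\beta$ are independent and symmetric and have densities. Let $Q=(\bar y-\beta)^tC_y^{-1}(\bar y-\beta)$. For such vectors, \cite{Pinelis1994} proved that $P\{nQ/(1+Q)\geq u\}\leq(2e^3/9)P(\chi_d^2\geq u)$. The right side equals $\alpha$, which proves (b). \qed

\section{Proof of Theorem \ref{thm:eff}}

It is enough to treat an arbitrary sequence $b=b_n\in K$, and we pass to subsequences freely. Put $\Delta=\beta-b$, $\delta_i=\mu_i-b$, $\tau_j^2=\Sigma_{jj}$ and $v_j=\tau_j^2+1/m$. All error terms are uniform in $i$. The availability bounds in the proof of Theorem \ref{thm:cov} hold for every $\mu$ and $b$. By (C3), $\overline\Pi(b)=\Pi(z)$ with probability tending to one.

\medskip\noindent
{\it Step 1: decomposition of the scores.}
We show that, after changing the scores on an event of probability $o(1)$,
\begin{equation}\label{dec}
z_{ij}=\delta_{ij}+\zeta_{ij}+e_{ij},\qquad\E e_{ij}^2=o(v_j+\Delta_j^2),\qquad|\E e_{ij}|\leq o(1)|\Delta_j|,
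\end{equation}
with independence across studies. Here the $\zeta_{ij}$ are centered and independent of each other and of $\mu_i$. They satisfy $\Var(\zeta_{ij})=S_i(b)_{jj}+o(v_j)$, and $\zeta_{ij}^2/v_j$ is uniformly integrable.

Consider (C3)(b), and take $\zeta$ from Lemma \ref{lem:sym}. We have $\Var(\xi)=\psi'(k)+\psi'(l)=\{1+o(1)\}S_i(b)_{jj}$, $\E\xi^4=O(m^{-2})$ and $\E\eta^2=O(m^{-4/3})$. This gives the properties of $\zeta$. Call coordinate $j$ \emph{narrow} if $\tau_j^2+\Delta_j^2\leq\gamma^2/(1600\log n)$, and \emph{wide} otherwise.

In a narrow coordinate, $P(|\delta_{ij}|>\gamma/8)\leq2n^{-3}$. When $|\delta_{ij}|\leq\gamma/8$, Lemma \ref{lem:race}(iii) bounds the probability of $|R|>\gamma/4$ by $6\exp(-k_0\gamma^2/6400)=o(1/n)$. So $z_{ij}=\delta_{ij}+\zeta_{ij}$ for all $i$ with probability tending to one, and we take $e_{ij}=0$.

In a wide coordinate, drop the subscripts and put $e=(R-\delta-\zeta)1\{|R|>\gamma/4\}$. By (C3)(b),
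\begin{equation}\label{wide}
1/m\leq C/k_0=o(\tau^2+\Delta^2).
\end{equation}
Lemma \ref{lem:race}(iii) gives $\E e^2=O(1/k_0)$, which is the required second moment bound. The function
$$
\nu(\delta)=\E[e\mid\delta]=\E[(R-\delta)1\{|R|>\gamma/4\}\mid\delta]
$$
is odd, and $\nu(\delta)^2\leq C\exp(5|\delta|)/k_0$. If $|\Delta|\geq\tau$, then $|\E e|=O(k_0^{-1/2})=o(|\Delta|)$ by (\ref{wide}). If $|\Delta|<\tau$, let $N$ be standard normal. The function $s\mapsto\E\nu(s+\tau N)$ vanishes at zero. Its derivative is $\E[N\nu(s+\tau N)]/\tau=O(k_0^{-1/2}/\tau)=o(1)$, uniformly for $|s|\leq|\Delta|$. This proves (\ref{dec}).

Under (C3)(a), take $\zeta=0$ and $e=R-\delta$. Then $S_i(b)_{jj}=o(v_j)$ and $1/k=o(\tau_j^2)$. The argument for wide coordinates applies with $k$ in place of $k_0$, and we regard all coordinates as wide.

\medskip
In Steps 2--4 we divide coordinate $j$ by $v_j^{1/2}$ in all vectors and matrices, keeping the notation. By (C1) and (C2), the eigenvalues of $W_i=\{\Sigma+S_i(b)\}^{-1}$ and of $nV$ are then bounded away from zero and infinity. The second term of (\ref{stat}) is unaffected by this scaling. So is the first term, provided all $\Sih+S_i(b)$ are positive definite. For any weights, the average of $T(\ep z)$ over $\ep$ is at most $d+d/\sqrt n$. Markov's inequality gives
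\begin{equation}\label{markov}
\Pi(z)\leq2d/T(z).
\end{equation}

\medskip\noindent
{\it Step 2: distant values of $b$.}
Suppose that some $|\Delta_j|$ stays away from zero. By (\ref{dec}), $n^{-1}\sum_iz_{ij}=\Delta_j\{1+o_p(1)\}$ and $n^{-1}\sum_iz_{ij}^2=O_p(\Delta_j^2)$. The second term of (\ref{stat}) diverges in probability. By (\ref{markov}), $P(b\in\CR_\alpha)\to0$. Also $O_\alpha(b)\to0$.

\medskip\noindent
{\it Step 3: nearby values of $b$.}
Suppose that $\Delta\to0$. Then $b-\beta\to0$ on the original scale too, so $S_i(b)=S_i(\beta)+o(1)$. Write $z_i=\Delta+a_i+e_i$ with $a_i=\mu_i-\beta+\zeta_i$. The $a_i$ are independent and centered, with covariance $W_i^{-1}+o(1)$ and uniformly integrable squares. Moreover $\E|e_i|^2=o(1)$ and $|\E e_i|\leq o(1)|\Delta|$. Put $\overline W=n^{-1}\sum_iW_i$. The weak law of large numbers gives $\Sih=\Sigma+o_p(1)$, and hence
$$
\max_i\|\Wh_i-W_i\|=o_p(1),\qquad n^{-1}\sum_i\Wh_iz_iz_i^t\Wh_i=\overline W+o_p(1).
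$$

Next let $\Omega=\Sih-\Sigma$. When $\Omega$ is small, $\Wh_i-W_i=\sum_{r\geq1}(-W_i\Omega)^rW_i$. The vector $n^{-1/2}\sum_i(W_i\Omega)^rW_i(z_i-\E z_i)$ is a sum of at most $d^{2r}$ monomials of degree $r$ in the entries of $\Omega$. Each coefficient is a normalized sum of independent centered vectors, with $L^2$ norm at most $C^r$. So the supremum of the whole series over matrices $\Omega$ with entries at most $s$ has expectation at most $\sum_{r\geq1}(Cs)^r$, which tends to zero with $s$. It follows that $n^{-1/2}\sum_i(\Wh_i-W_i)(z_i-\E z_i)=o_p(1)$, and therefore
\begin{equation}\label{lin}
n^{-1/2}\sum_i\Wh_iz_i=n^{-1/2}\sum_iW_ia_i+\sqrt n\,\overline W\Delta+o_p(1+\sqrt n|\Delta|).
\end{equation}

If $\sqrt n|\Delta|\to\infty$, then $T(z)\to\infty$ in probability, and we conclude as in Step 2. Otherwise we may assume that $\sqrt n\Delta$ and $\overline W$ converge. The second term of (\ref{stat}) is then $O_p(n^{-1/2})$. By (\ref{lin}) and Lindeberg's theorem, $T(z)$ converges in law to a noncentral $\chi^2_d$ variable with parameter $\lim n\Delta^t\overline W\Delta=\lim\Delta^tV^{-1}\Delta$.

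Uniform integrability also gives $\max_i|z_i|=o_p(\sqrt n)$. Lindeberg's theorem, applied to uniform random signs given $z$, shows that the conditional law of $T(\ep z)$ converges in probability to $\chi_d^2$. Thus $\Pi(z)=1-F_d(T(z))+o_p(1)$, where $F_d$ is the distribution function of $\chi_d^2$. This proves the first assertion.

\medskip\noindent
{\it Step 4: the nonrandomized region.}
Let $\rho$ be the conditional probability in (\ref{nonrand}). We have shown that $\E\rho=1-O_{(1-\lambda)\alpha}(b)+o(1)$. It suffices to prove that $\E\rho(1-\rho)\to0$. This is clear when $\E\rho\to1$, so assume that $\sqrt n\Delta$ converges.

Take two runs of the construction that are conditionally independent and identically distributed given the $\mu_i$ and the counts. Mark the second by an asterisk. The two runs reach different decisions with probability $2\E\rho(1-\rho)$. By Step 3 and the continuity of the limit law, we only need
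\begin{equation}\label{two}
n^{-1/2}\sum_iW_i(\zeta_i-\zeta_i^*)=o_p(1).
\end{equation}
We check this coordinatewise, on the original scale. In a wide coordinate, $\E\zeta_{ij}^2=O(1/m)=o(v_j)$ by (\ref{wide}), which is enough.

In a narrow coordinate, let $\mathcal E$ be the event that in both runs
$$
k\leq x_2\leq(1+\gamma)m_2p_0,\qquad l\leq m_2-x_2\leq(1+\gamma)m_2(1-p_0).
$$
By Step 1 and Chernoff's bound, $P(\mathcal E^c)=o(1/n)$. Given $x_2$ in this range, $-\log A_k$ is a sum of independent exponential variables with means $1/k,\ldots,1/x_2$, and similarly for $-\log B_l$. Hence $y$ has conditional mean $\psi(x_2+1)-\psi(m_2-x_2+1)$ and conditional variance $O(\gamma/m+m^{-4/3})$. On the same range this mean is Lipschitz in $x_2$ with constant $O(1/m)$. The hypergeometric variance formula gives $\E(x_2-x_2^*)^2\leq m_1/2=O(\gamma m)$.

Consequently $(\zeta-\zeta^*)1_{\mathcal E}=(y-y^*)1_{\mathcal E}$ has second moment $o(1/m)$. Its mean is zero because the runs are exchangeable. These variables are independent across studies, so (\ref{two}) follows.

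\medskip\noindent
{\it Step 5: the information bound.}
Work on the original scale, and now write $S_i=S_i(\beta)$ and $W_i=(\Sigma+S_i)^{-1}$. Along the path $\beta+sa$, represent the random effect as
$$
\mu_i=\theta_i+sS_iW_ia,\qquad\theta_i\sim N_d(\beta+s\Sigma W_ia,\Sigma).
$$
The information about $s$ in the counts of study $i$ is at most that in the counts together with $\theta_i$. At $s=0$ the latter equals
$$
a^tW_i(\Sigma+S_iJ_iS_i)W_ia,\qquad J_i=\diag\{m_{ij}\E g'(\mu_{ij})\}.
$$
Since $g'$ is Lipschitz, the diagonal matrix $S_iJ_iS_i-S_i$ has entries $O(\tau_j/m)=O(m^{-1/2}v_j)$. By (C1) and (C2), $\diag(v_j)\preceq C(\Sigma+S_i)$. The information is therefore at most $\{1+o(1)\}a^tW_ia$. Summing over $i$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:low}}

(a) The function $Q=P(b\in\mathcal C\mid\mu_1,\ldots,\mu_n)-(1-\alpha)$ is a polynomial in the variables $g(\mu_{ij})$, of degree at most $m_{ij}$ in each. Let $\mu_i$ equal $b+\delta_i$ or $b-\delta_i$ with equal probabilities, independently over $i$. The hypothesis says that
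$$
F(\delta_1,\ldots,\delta_n)=2^{-n}\sum_{\ep}Q\big((g(b_j+\ep_i\delta_{ij}))_{i,j}\big)
$$
satisfies $|F|\leq\epsilon$ everywhere.

Expand $F$ in products of the functions $1$, $g(b_j+\delta_{ij})^r$ and $g(b_j-\delta_{ij})^r$. Applying Lemma \ref{lem:coef} to each of the $nd$ variables in turn bounds every coefficient by $\epsilon e^{CM}$. Consider a monomial of $Q$ with exponents $(r_{ij})$ that involves exactly $s$ studies. The coefficient of $\prod_{i,j}g(b_j+\delta_{ij})^{r_{ij}}$ in $F$ is $2^{-s}$ times the coefficient of this monomial in $Q$. There are $\prod_{i,j}(m_{ij}+1)\leq e^M$ monomials, and $s\leq n\leq M$. Hence $|Q|\leq\epsilon e^{CM}$ on the unit cube, with a larger $C$. Integrating over any law of the $\mu_i$ proves (a).

\medskip
(b) Put $b_1=\beta_1+s$ with $|s|\leq|\beta_1|/2$, and let $f$ be the density of $N(0,\Sigma_{11})$. For a polynomial $Q$ of degree at most $m$, define
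$$
F_Q(\delta)=Q(g(b_1+\delta))+Q(g(b_1-\delta)),\qquad
\Lambda(Q)=\int Q(g(\mu))\{f(\mu-\beta_1)-f(\mu-b_1)\}\,d\mu.
$$
The $L^1$ distance between the two normal densities is at most $|s|\Sigma_{11}^{-1/2}$. By Lemma \ref{lem:coef},
$$
|\Lambda(Q)|\leq|s|\Sigma_{11}^{-1/2}\sup_{[0,1]}|Q|\leq|s|e^{C_1m}\int_0^1|F_Q(\delta)|\,d\delta,
$$
where $C_1$ depends only on $\beta_1$ and $\Sigma_{11}$. The Hahn--Banach theorem in $L^1[0,1]$ gives a function $u$ with $|u|\leq|s|e^{C_1m}$ and $\Lambda(Q)=\int_0^1F_Qu$ for all such $Q$.

Put $\tilde f(\delta)=f(\delta)+u(|\delta|)1\{|\delta|\leq1\}$. This function is even, and it is nonnegative when $|s|\leq e^{-Cm}$ with $C$ large enough. By construction,
$$
\int Q(g(b_1+\delta))\tilde f(\delta)\,d\delta=\int Q(g(\mu))f(\mu-\beta_1)\,d\mu
$$
for every $Q$ of degree at most $m$. Taking $Q=1$ shows that $\tilde f$ is a density.

Binomial probabilities are polynomials of this kind. So the counts keep exactly the same joint law if each $\mu_{i1}$ is given the density $\tilde f(\cdot-b_1)$, with the other coordinates independent and unchanged. The new model satisfies (S) with center $\beta+(s,0,\ldots,0)^t$. The region $\mathcal C$ covers this point with probability at least $1-\alpha$ in the new model, and hence also in the normal model. \qed

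\end{document}
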